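\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Simpler Better-Than-$3$ Approximation Algorithm for Demand Matching via Repeated Knapsack and Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The demand matching problem asks for a heaviest set of edges in a multigraph whose demands fit within the capacity of every vertex. Goemans and Pan [arXiv 2026] gave fully polynomial-time randomized approximation algorithms with ratio $3/2+\sqrt2+\varepsilon$ in general and $2+\varepsilon$ on bipartite graphs. Their proof solves a configuration LP by the ellipsoid method with approximate separation, decomposes the solution by the Lavi--Swamy technique, and handles parallel edges through approximate Pareto sets.

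We give a short, self-contained proof of the same theorem that uses none of these tools. After rounding the weights once, we let every vertex solve its own knapsack problem repeatedly, with a bonus for each edge that the other endpoint has chosen more often. The resulting lists of solutions give a near-optimal fractional solution that is already decomposed. We then apply the rounding scheme of Goemans and Pan, and derive its contention resolution guarantee from two telescoping sums. The only subroutine is the textbook dynamic program for knapsack.
\end{abstract}

\section{Introduction} \label{sec:intro}

An instance of the \textsc{Demand Matching} problem of Shepherd and Vetta~\cite{SV} consists of a loopless multigraph $G=(V,E)$, \emph{capacities} $b:V\to\ZZ_+$, \emph{demands} $d:E\to\NN$, and \emph{weights} $w:E\to\ZZ_+$.\footnote{Here $\NN=\{1,2,\ldots\}$ and $\ZZ_+=\NN\cup\{0\}$. For a real-valued function $f$, we abbreviate $\sum_{e\in S}f(e)$ to $f(S)$. A loop can be replaced by an edge to a new vertex of sufficient capacity.} With $\delta(v)$ denoting the edges at $v$, a \emph{demand matching} is a set $M\subseteq E$ satisfying
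\begin{align*}
    d(M\cap\delta(v))\le b(v) && \forall v\in V.
\end{align*}
The task is to find one of maximum weight, and we write $\OPT$ for that weight.

Unit demands give the $b$-matching problem, and two vertices give the knapsack problem. The general problem is $\mathsf{MAXSNP}$-hard~\cite{SV}. Table~\ref{tab:known} lists the known guarantees. Those in the first three rows come from the natural LP relaxation, whose integrality gap is exactly $3$ once the edges that do not fit on their own are deleted~\cite{SV,Parekh}. Goemans and Pan~\cite{GP} passed this barrier with a stronger relaxation.

\begin{table}[ht]
    \centering
    \begin{tabular}{lll}
        \hline
        \textbf{General graphs} & \textbf{Bipartite graphs} & \textbf{Reference}\\
        \hline
        $3.264$ & $2.764$ & \cite{SV}\\
        $3$ & & \cite{Parekh}\\
        & $2.709$ (simple graphs) & \cite{SW}\\
        $3/2+\sqrt2+\varepsilon\approx2.914+\varepsilon$ & $2+\varepsilon$ & \cite{GP}\\
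        \hline
    \end{tabular}
    \caption{Approximation guarantees for \textsc{Demand Matching}.}
    \label{tab:known}
\end{table}

Our contribution is a simpler proof of their theorem.

\begin{theorem}[Goemans and Pan~\cite{GP}] \label{thm:main}
    Given $\varepsilon>0$ and an instance of \textsc{Demand Matching}, a randomized algorithm running in time polynomial in $1/\varepsilon$ and the input length finds a demand matching of expected weight
    \begin{itemize}
        \item at least $\OPT/(3/2+\sqrt2+\varepsilon)$ on every multigraph;
        \item at least $\OPT/(2+\varepsilon)$ on every bipartite multigraph.
    \end{itemize}
\end{theorem}

We keep their rounding scheme, replace the machinery that prepares its input, and shorten its analysis. All references below are for credit only; the proof invokes no outside result.

\subsection{Overview of the Algorithms}

\paragraph{Knapsack Intersection LP.}
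The relaxation in~\cite{GP} is the first level of the hierarchy of Jozefiak, Shepherd, and Weninger~\cite{JSW}. It gives each vertex a distribution over the sets of incident edges that fit its capacity, and requires the two endpoints of each edge $e$ to choose $e$ with the same probability $x_e$. Solving it exactly is $\mathsf{NP}$-hard, and the algorithm of~\cite{GP} makes four separate approximations:
\begin{enumerate}
    \item sets of parallel edges are replaced by \emph{bundles} from an approximate Pareto family, using a theorem of Herzel et al.~\cite{Herzel} and a dedicated dynamic program;
    \item the LP is solved by the ellipsoid method on a dual, with an approximate separation oracle;
    \item the distributions are obtained by the decomposition of Lavi and Swamy~\cite{LS};
    \item the rounding step calls an approximation scheme for knapsack.
\end{enumerate}

\paragraph{Repeated Knapsack.}
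We instead round the weights to small integers at the outset, as in the classical knapsack scheme~\cite{IK}, and arrange that every later knapsack problem also has small integer values. All of these problems can then be solved exactly. This disposes of the first and fourth items, since it suffices to keep one bundle of least demand for each pair of vertices and each weight.

The second and third items are replaced by a single loop. In each round, every vertex $v$ chooses a feasible set of maximum total score, where the score of $e=uv$ is
\[
    \text{(weight of $e$)}+\text{(times $u$ has chosen $e$)}-\text{(times $v$ has chosen $e$)}.
\]
The scores stay small integers, and they push the two endpoints toward choosing $e$ equally often. After polynomially many rounds we delete the surplus choices. The uniform distributions on the resulting lists are the ones we need, and a short calculation bounds their value.

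This loop is the subgradient method for Lagrangean decomposition~\cite{GK} with averaging of the primal iterates~\cite{LPS}, and the calculation is the familiar squared-distance argument for gradient methods (see, e.g.,~\cite{Zinkevich}). The point here is that, once the weights are rounded, steps of size one are both fine enough to converge and coarse enough for exact dynamic programming. Other iterative substitutes for the ellipsoid method in the Lavi--Swamy decomposition appear in~\cite{EMR,KFB}.

\paragraph{Rounding and Contention Resolution.}
Following~\cite{GP}, we divide the vertices into \emph{sources} and \emph{sinks}. Each source proposes a random set from its list, and each sink keeps a heaviest set of proposals that fits. The loss at a sink is controlled by the next theorem, which is the weighted form of a contention resolution (CR) guarantee in the sense of Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}.

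\begin{theorem}[{\cite[Theorem 4.3]{GP}}] \label{thm:cr}
    Let $\Pi$ be a partition of a finite set $N$. Let $B\in\ZZ_+$, $d:N\to\{1,\ldots,B\}$, $w:N\to\RR_+$, and $q\in[0,1]$. Let $S\subseteq N$ be a random set that always satisfies $d(S)\le B$, and let $x_e:=\Pr[e\in S]$. Let $R\subseteq N$ be a random set such that the sets $R\cap\pi$ for $\pi\in\Pi$ are independent and have size at most one, and $\Pr[e\in R]=qx_e$ for all $e\in N$. Then
    \[
        \EE\bigl[\max\{w(T):T\subseteq R,\ d(T)\le B\}\bigr]\ \ge\ \frac{q}{1+q}\,w^{\T}x.
    \]
\end{theorem}

We prove it by pricing the items, in the style of the balanced prices used for prophet inequalities~\cite{KW,DFKL}. The prices derive from an idea of~\cite{GP}: the positive part of weight minus price is their \emph{deletion sensitivity}, and our Lemmas~\ref{lem:low} and~\ref{lem:high} play the roles of their insertion lemma and their bound on total sensitivity. They deduce both from a monotonicity lemma. We prove each directly by a telescoping sum, and treat parallel edges from the start.

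\subsection{Organization of This Paper}

Section~\ref{sec:cr} contains the proof of Theorem~\ref{thm:cr}. Section~\ref{sec:alg} gives the algorithms and proves Theorem~\ref{thm:main}. Section~\ref{sec:concluding} collects some remarks.

\section{CR Guarantee for the Integral Knapsack Polytope} \label{sec:cr}

Fix $N,\Pi,B,d,w$ as in Theorem~\ref{thm:cr}, and let $\pi(e)$ be the part containing $e$. For $A\subseteq N$ and $k\in\{0,\ldots,B\}$, let $r(A,k)$ be the largest weight of a subset of $A$ with demand at most $k$.

The intuition is that packing $e$ takes $d(e)$ units of capacity away from the items of $R$ in the other parts. We charge $e$ the least that these units can be worth to them. Formally, for $R\subseteq N$, the \emph{price} of an item $e\in N$ is
\[
    p_R(e):=\min_{d(e)\le k\le B}\Bigl(r\bigl(R\setminus\pi(e),\,k\bigr)-r\bigl(R\setminus\pi(e),\,k-d(e)\bigr)\Bigr).
\]
We show that $r(R,B)$ bounds both the price of any feasible set and the amount by which the weight of $R$ exceeds its price.

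\begin{lemma}[Prices are low] \label{lem:low}
    If $R,S\subseteq N$ and $d(S)\le B$, then $p_R(S)\le r(R,B)$.
\end{lemma}

\begin{proof}
    Let $e\in N$ and $d(e)\le k\le B$. Take a set attaining $r(R,k-d(e))$, let $Z$ be its intersection with $\pi(e)$, and put $\ell:=k-d(Z)$, so that $d(e)\le\ell\le B$. Then
    \[
        r(R,k)\ge w(Z)+r(R\setminus\pi(e),\ell),\qquad
        r(R,k-d(e))\le w(Z)+r(R\setminus\pi(e),\ell-d(e)).
    \]
    Subtracting gives $p_R(e)\le r(R,k)-r(R,k-d(e))$. Apply this to each item of $S$ in turn, with $k$ the total demand of the items up to and including it. The sum telescopes to $p_R(S)\le r(R,d(S))\le r(R,B)$.
\end{proof}

\begin{lemma}[Prices are high] \label{lem:high}
    If $R\subseteq N$ has at most one item in each part, then $w(R)-p_R(R)\le r(R,B)$.
\end{lemma}

\begin{proof}
    For $e\in R$ we have $R\setminus\pi(e)=R\setminus\{e\}$. Let $k$ attain the minimum in $p_R(e)$, and let $T_e$ consist of $e$ and a set attaining $r(R\setminus\{e\},k-d(e))$. Then $d(T_e)\le k\le B$, and
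    \begin{equation} \label{eq:witness}
        w(e)-p_R(e)=w(T_e)-r(R\setminus\{e\},k)\le w(T_e)-w(T')
    \end{equation}
    for every $T'\subseteq R\setminus\{e\}$ with $d(T')\le d(T_e)$.

    Order $R$ as $e_1,\ldots,e_n$ by letting $e_i$ be an item of $R_i:=R\setminus\{e_1,\ldots,e_{i-1}\}$ that maximizes $d(T_{e_i}\cap R_i)$. Put $U_i:=T_{e_i}\cap R_i$ and $U_{n+1}:=\emptyset$. The choice of $e_i$ gives $d(U_{i+1})\le d(U_i)$, and $U_{i+1}\subseteq R_i\setminus\{e_i\}$. Replacing $U_i$ by $U_{i+1}$ in $T_{e_i}$ therefore yields a set $T'$ to which \eqref{eq:witness} applies, so
    \[
        w(e_i)-p_R(e_i)\le w(U_i)-w(U_{i+1}).
    \]
    The sum over $i$ telescopes to $w(R)-p_R(R)\le w(U_1)\le r(R,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cr}]
    We may take $S$ independent of $R$. The price $p_R(e)$ depends only on $R\setminus\pi(e)$, so it is independent of the event $e\in R$. By Lemma~\ref{lem:low},
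    \[
        \EE[p_R(R)]=\sum_{e\in N}qx_e\EE[p_R(e)]=q\EE[p_R(S)]\le q\EE[r(R,B)].
    \]
    Lemma~\ref{lem:high} now gives $q\,w^{\T}x=\EE[w(R)]\le\EE[r(R,B)]+\EE[p_R(R)]\le(1+q)\EE[r(R,B)]$.
\end{proof}

\section{Algorithms for Multigraphs} \label{sec:alg}

Our only subroutine is the standard dynamic program for multiple-choice knapsack (see, e.g.,~\cite{Lawler}). Suppose that items with demands $d(e)\in\NN$ and values $c(e)\in\ZZ$ are partitioned into parts $\pi_1,\ldots,\pi_n$. A \emph{selection} is a set with at most one item from each part.

\begin{lemma} \label{lem:dp}
    In time polynomial in $\sum_e|c(e)|$ and the input length, one can find a selection of least demand for each attainable total value. Hence one can also find a most valuable selection within a given capacity.
\end{lemma}

\begin{proof}
    Let $D_i(j)$ be the least demand of a selection of value $j$ from the first $i$ parts, or $\infty$ if there is none. Only $|j|\le\sum_e|c(e)|$ matters, $D_0$ is trivial, and
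    \[
        D_i(j)=\min\Bigl\{D_{i-1}(j),\ \min_{e\in\pi_i}\bigl(D_{i-1}(j-c(e))+d(e)\bigr)\Bigr\}. \qedhere
    \]
\end{proof}

\subsection{Scaling Weights and Bundling Parallel Edges}

Assume $\varepsilon\le1$, and let $K:=\lceil8/\varepsilon\rceil$. Delete every edge whose demand exceeds the capacity of an endpoint, and let $m$ be the number of remaining edges. If none has positive weight, return $\emptyset$. Otherwise, rescale $w$ so that the largest weight is $2mK$, and let $\hat w(e):=\lfloor w(e)\rfloor$. Since each edge is feasible on its own,
\begin{equation} \label{eq:opt}
    \OPT\ge2mK.
\end{equation}

For each adjacent pair $\{u,v\}$ and each $j\in\NN$, use Lemma~\ref{lem:dp} with singleton parts to find a set of $u$--$v$ edges of least demand among those of $\hat w$-weight $j$. If it exists and has demand at most $\min\{b(u),b(v)\}$, call it a \emph{bundle}. We regard it as one auxiliary edge $uv$ with that demand and with $\hat w$-weight $j$. Let $\cE$ be the set of bundles, and $\cE_v$ the set of bundles at $v$. Both $|\cE|$ and the weight of each bundle are at most $\hat w(E)\le2m^2K$.

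A set $S\subseteq\cE_v$ is \emph{feasible at $v$} if $d(S)\le b(v)$ and $S$ has at most one bundle to each neighbor of $v$. A set $\cM\subseteq\cE$ is a \emph{bundle matching} if $\cM\cap\cE_v$ is feasible at $v$ for all $v\in V$.

\begin{lemma} \label{lem:bundle}
    The edges in the bundles of any bundle matching $\cM$ form a demand matching $M$ with $w(M)\ge\hat w(\cM)$. Moreover, some bundle matching $\cO$ has $\hat w(\cO)\ge\OPT-m$.
\end{lemma}

\begin{proof}
    The first claim holds because the bundles of $\cM$ are disjoint and $w\ge\hat w$. For the second, take an optimal demand matching; its $\hat w$-weight is at least $\OPT-m$. For each pair of vertices, replace its edges between them by the bundle of the same $\hat w$-weight, or by nothing if that weight is zero. No demand increases.
\end{proof}

\subsection{A Fractional Solution from Repeated Knapsack}

Let $L$ be the least power of two with $L\ge\sum_{e\in\cE}\hat w(e)^2$. Algorithm~\ref{alg:lists} builds a list of $L$ feasible sets at each vertex. Its counter $n_v(e)$ records how often $v$ has chosen the bundle $e$.

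\begin{algorithm}[ht]
    \caption{Repeated knapsack.}
    \label{alg:lists}
    $n_v(e):=0$ for all $v\in V$ and $e\in\cE_v$. \\
    \For{$t:=1,\ldots,L$}{
        For each $v\in V$, choose a set $S_v^t$ feasible at $v$ of maximum total score, where a bundle $e=uv$ has \emph{score} $\hat w(e)+n_u(e)-n_v(e)$ at $v$. \\
        For each $v\in V$ and $e\in S_v^t$, increase $n_v(e)$ by one.
    }
    For each $e=uv$ with $n_u(e)>n_v(e)$, delete $e$ from $n_u(e)-n_v(e)$ of the sets $S_u^t$ containing it. \label{line:trim} \\
    \Return{\textup{the sets $S_v^t$, and $x_e:=\min\{n_u(e),n_v(e)\}/L$ for each $e=uv\in\cE$}}
\end{algorithm}

We have $L=O(m^6K^3)$, and all scores are integers of absolute value at most $2L$. By Lemma~\ref{lem:dp}, the algorithm runs in time polynomial in $1/\varepsilon$ and the input length. Deleting bundles preserves feasibility, so each returned set $S_v^t$ is feasible at $v$. For uniformly random $t\in\{1,\ldots,L\}$, the deletions ensure that
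\begin{align} \label{eq:marginals}
    \Pr[e\in S_v^t]=x_e && \forall v\in V,\ e\in\cE_v.
\end{align}

\begin{lemma} \label{lem:lists}
    The output of Algorithm~\ref{alg:lists} satisfies $\hat w^{\T}x\ge\hat w(\cO)-m$ for every bundle matching $\cO$.
\end{lemma}

\begin{proof}
    We count in two ways the total score $\Sigma$ collected by all vertices in all rounds, before the deletions in line~\ref{line:trim}. In every round, $v$ could have chosen $\cO\cap\cE_v$, and the two scores of a bundle $e$ add up to $2\hat w(e)$. Thus $\Sigma\ge2L\hat w(\cO)$.

    Now fix a bundle $e=uv$. Let $\alpha_t,\beta_t\in\{0,1\}$ indicate whether $u$ and $v$, respectively, choose $e$ in round $t$. Let $z_t$ be the value of $n_u(e)-n_v(e)$ after round $t$, so $z_0=0$ and $z_t=z_{t-1}+\alpha_t-\beta_t$. The score collected from $e$ in round $t$ is
    \[
        (\alpha_t+\beta_t)\hat w(e)-(\alpha_t-\beta_t)z_{t-1}
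        =(\alpha_t+\beta_t)\hat w(e)+\frac{z_{t-1}^2-z_t^2}{2}+\frac{(\alpha_t-\beta_t)^2}{2}.
    \]
    Let $s_e:=\sum_t(\alpha_t+\beta_t)$, and note that $s_e=2Lx_e+|z_L|$. Since $(\alpha_t-\beta_t)^2\le\alpha_t+\beta_t$, the score collected from $e$ over all rounds is at most
    \[
        2Lx_e\hat w(e)+|z_L|\hat w(e)-\frac{z_L^2}{2}+\frac{s_e}{2}
        \ \le\ 2Lx_e\hat w(e)+\frac{\hat w(e)^2}{2}+\frac{s_e}{2}.
    \]
    In each round a vertex chooses at most one bundle per neighbor, so $\sum_es_e\le2mL$. Summing over all bundles gives $\Sigma\le2L\hat w^{\T}x+L/2+mL$. Hence $\hat w^{\T}x\ge\hat w(\cO)-1/4-m/2\ge\hat w(\cO)-m$.
\end{proof}

\subsection{Rounding Algorithms for General and Bipartite Graphs}

Algorithm~\ref{alg:round} is the rounding scheme of~\cite{GP}, run on our lists. In the general case it takes a parameter $q\in(0,1)$. In the bipartite case we put $q:=1$.

\begin{algorithm}[ht]
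    \caption{Source--sink rounding.}
    \label{alg:round}
    In the general case, make each vertex independently a \emph{source} with probability $q$, and a \emph{sink} otherwise. In the bipartite case, make one side sources and the other side sinks. \\
    Each source $u$ independently draws a uniform $t\in\{1,\ldots,L\}$ and \emph{proposes} $S_u^t$. \\
    Each sink $v$ collects the set $R_v$ of proposed bundles in $\cE_v$, and uses Lemma~\ref{lem:dp} to \emph{keep} a subset of $R_v$ of maximum $\hat w$-weight among those of demand at most $b(v)$. \\
    \Return{\textup{the set $\cM$ of all kept bundles}}
\end{algorithm}

\begin{lemma} \label{lem:round}
    The output $\cM$ of Algorithm~\ref{alg:round} is a bundle matching. Its expected $\hat w$-weight is at least $\frac{2q(1-q)}{1+q}\,\hat w^{\T}x$ in the general case, and at least $\frac12\hat w^{\T}x$ in the bipartite case.
\end{lemma}

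\begin{proof}
    Every kept bundle joins a source to a sink. At a source, the kept bundles lie in its proposal, which is feasible. At a sink, they fit the capacity, and each neighbor proposed at most one of them. So $\cM$ is a bundle matching.

    Condition on $v$ being a sink, and partition $\cE_v$ according to the other endpoint. The intersection of $R_v$ with the part of a neighbor $u$ has size at most one and depends only on the label and the draw of $u$, so these intersections are independent. By \eqref{eq:marginals} at $u$, a bundle $e=uv$ lies in $R_v$ with probability $qx_e$. By \eqref{eq:marginals} at $v$, a uniformly random set from the list of $v$ can serve as $S$ in Theorem~\ref{thm:cr}. The conditional expected weight kept by $v$ is therefore at least
    \[
        \frac{q}{1+q}\sum_{e\in\cE_v}\hat w(e)x_e.
    \]
    Now sum over $v$. In the general case, each vertex is a sink with probability $1-q$ and each bundle has two endpoints. In the bipartite case, $q=1$ and each bundle has exactly one sink endpoint.
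\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Form the bundles, run Algorithms~\ref{alg:lists} and~\ref{alg:round}, and return the demand matching $M$ given by Lemma~\ref{lem:bundle}. Lemmas~\ref{lem:bundle} and~\ref{lem:lists}, together with \eqref{eq:opt}, give
    \[
        \hat w^{\T}x\ge\OPT-2m\ge(1-1/K)\OPT.
    \]
    In the bipartite case, Lemma~\ref{lem:round} yields $\EE[w(M)]\ge(1-\varepsilon/8)\OPT/2\ge\OPT/(2+\varepsilon)$.

    In the general case, let $\rho:=3/2+\sqrt2$. The function $g(q):=2q(1-q)/(1+q)$ equals $1/\rho$ at $q^\star:=\sqrt2-1$. Take a dyadic rational $q\in[(1-1/K)q^\star,q^\star]$ with $O(\log K)$ bits. Since $g(q)/q$ is decreasing, $g(q)\ge(1-1/K)/\rho$. As $\rho+\varepsilon\le4$, Lemma~\ref{lem:round} yields
    \[
        \EE[w(M)]\ge\frac{(1-1/K)^2}{\rho}\OPT\ge\frac{1-\varepsilon/4}{\rho}\OPT\ge\frac{\OPT}{\rho+\varepsilon}.
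    \]
    Every step takes time polynomial in $1/\varepsilon$ and the input length, and all random choices can be made with fair coins.
\end{proof}

\section{Concluding Remarks} \label{sec:concluding}

Although no LP is needed in the proof, the comparison with the LP in~\cite{GP} is retained. On a simple graph, the bundles are the edges of positive $\hat w$-weight. In the proof of Lemma~\ref{lem:lists}, $\cO$ can then be replaced by any feasible point of the knapsack intersection LP, because a best feasible set scores at least as much as any distribution over feasible sets. Thus, on simple graphs, Algorithm~\ref{alg:lists} is a fully polynomial-time approximation scheme for that LP, and both ratios hold against its optimum.

We have made no attempt to reduce the number of rounds, and we do not improve the ratios. The factor $q/(1+q)$ in Theorem~\ref{thm:cr} is best possible~\cite{GP}, so a better ratio would need more than a sharper bound of this form. Since only Algorithm~\ref{alg:round} uses randomness, it is also natural to ask whether the same ratios can be achieved deterministically.

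\end{document}
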